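\documentclass[10pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tr}{\mathrm{T}}
\DeclareMathOperator{\supp}{supp}

\title{Sharp estimates for edge and corner detection\\ with trigonometric polynomial shearlets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the size of the largest trigonometric polynomial shearlet coefficient near an edge, in every dimension. If the $n$-th normal derivative jumps by $J$ across a $C^2$ hypersurface with principal curvatures $\kappa_i$, this size is $2^{-jn}|J|\prod_i(1+|\kappa_i|)^{-1/2}$, up to constants that do not depend on the function or the edge. A uniform lower bound holds on all $C^{1,1}$ boundaries and fails for $C^{1,\alpha}$ with $\alpha<1$. For measurable sets satisfying a $C^{1,\alpha}$ condition at a single point we find the optimal exponent. We also raise the angular decay exponent from $5/2$ to its optimal value $3$, and show that the discrete coefficients detect corner points in the plane.
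\end{abstract}

\section{Introduction}

Much of the information in a signal or an image sits at its singularities, and one would like to read them off from expansion coefficients. For periodic functions of one variable, localized trigonometric polynomials serve this purpose \cite{MP}. In several variables singularities lie along curves and surfaces, so the analyzing functions must resolve direction as well as position.

The continuous shearlet transform does this \cite{KLab}. If $T\subset\R^2$ has a smooth boundary, $p\in\partial T$ and the shear $s_0$ matches the normal at $p$, then for suitable generators
\[
\lim_{a\to0^+}a^{-3/4}\,|\mathcal{SH}_\psi\chi_T(a,s_0,p)|>0 .
\]
This and the behavior at corners are analyzed in \cite{GL09}. With specially designed compactly supported generators, Kutyniok and Petersen \cite{KP} obtained uniform bounds, classified corners and related the limit to the curvature.

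A discrete system is harder to treat, because its elements cannot be centered on the edge or aligned with it exactly. The first lower estimate is due to Guo and Labate \cite{GL18}. Schober, Prestin and Stasyuk \cite{SPS} studied the periodic problem with trigonometric polynomial shearlets, built from the wavelets of \cite{BP}. Their upper estimate decays in the angle with the exponent $5/2$ of \cite{CD}. Their lower estimate concerns planar characteristic functions, its constant depends on the curvature in an unspecified way, and its proof uses three derivatives of the boundary. They asked about higher dimensions, corner points and piecewise smooth functions. Schober and Prestin \cite{SP} took up the last question. They treat jumps of order $n$ in the plane for pieces with more than $4(n+1)$ derivatives, again with the exponent $5/2$. Related results on spheres are in \cite{Sch1,Sch2}.

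In this paper we address all three questions and make the estimates sharp. The central result is that, near a point $x_0$ of a $C^2$ edge in dimension $d$, the largest coefficient of scale $j$ has the size
\begin{equation}\label{eq:law}
2^{-jn}\,|J(x_0)|\prod_{i=1}^{d-1}\bigl(1+|\kappa_i(x_0)|\bigr)^{-1/2}.
\end{equation}
The pieces need only be $C^n$ and the window only $C^3$. Formula \eqref{eq:law} quantifies the dependence on the curvature that was observed numerically in \cite{SPS}. The lower bound does not use stationary phase, and for this reason it extends to $C^{1,1}$ boundaries. It rests on the observation that the frequencies at which the shearlets are free of aliasing cover the whole surface of a cube. This forces the coefficients near an edge to carry a fixed amount of energy, and the curvature limits the number of coefficients that can share it.

Section~\ref{sec:shear} introduces the shearlets and Section~\ref{sec:main} states the theorems. The examples in Section~\ref{sec:ex} show that they are sharp. Sections~\ref{sec:aux} and~\ref{sec:proofs} contain the lemmata and the proofs, and Section~\ref{sec:ext} lists what remains open.

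\section{Trigonometric polynomial shearlets}\label{sec:shear}

Let $d\ge2$ and $q\ge3$. We write $g\in\mathcal W^q$ if $g\in C^q(\R)$ is even and nonnegative, vanishes outside $(-\frac23,\frac23)$ and satisfies $\sum_{r\in\Z}g(\cdot+r)=1$. Such a window is fixed throughout. It equals $1$ on $[-\frac13,\frac13]$. The function $\widetilde g=g(\cdot/2)-g$ vanishes outside $\{\frac13<|\lambda|<\frac43\}$, and its integer translates also sum to $1$. We put
\[
\Psi(\xi)=\widetilde g(\xi_1)\,g(\xi_2)\cdots g(\xi_d).
\]

The scale $j$ is always even, and $s=2^{j/2}$. For $x\in\R^d$ let $x^{(k)}$ be $x$ without its $k$-th entry, and let $x'=x^{(1)}$. For $k\in\{1,\dots,d\}$ and $\ell\in\Z^{d-1}$ with $|\ell|_\infty\le s$, define the direction $\omega=\omega_{k,\ell}\in\R^d$ and the matrix $N=N_{k,\ell}$ by
\[
\omega_k=1,\qquad \omega^{(k)}=\ell/s,\qquad Nx=\bigl(s^2\,\omega\cdot x,\ s\,x^{(k)}\bigr).
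\]
Then $|\det N|=s^{d+1}$, $N^{-1}e_1=s^{-2}e_k$ and $\|N^{-1}\|\le C/s$. Moreover
\begin{equation}\label{eq:NT}
\zeta=N^\tr\xi\quad\Longleftrightarrow\quad \zeta_k=s^2\xi_1,\quad \zeta^{(k)}=s(\xi'+\xi_1\ell).
\end{equation}
The centers are the points $z$ with $s^2z_k\in2\pi\Z-\pi$ and $sz^{(k)}\in2\pi\Z^{d-1}$, that is, $Nz\in2\pi\Z^d-\pi e_1$. For $\mu=(j,k,\ell,z)$ the shearlet and the coefficient of a bounded $2\pi$-periodic function $f$ are
\[
\psi_\mu(x)=\sum_{r\in\Z^d}\Psi(N^{-\tr}r)\,\ee^{\ii r\cdot(x-z)},\qquad
c_\mu(f)=(2\pi)^{-d}\int_{[-\pi,\pi)^d}f\,\overline{\psi_\mu}\dd x .
\]
For $d=2$ this is the system of \cite{SPS}, with the same grid and normalization.

Let $\widehat h(\xi)=\int h(x)\ee^{-\ii\xi\cdot x}\dd x$, and define real functions $\phi$ and $H_r$, $r\ge0$, by
\[
\widehat\phi=g,\qquad \widehat H_r(\lambda)=(\ii\lambda)^{-r}\,\widetilde g(\lambda).
\]
Then $H_{r+1}'=H_r$ and $\int H_r=0$. These functions and all their derivatives are $O((1+|t|)^{-q})$. We put $\Phi(u)=\prod_i\phi(u_i)$ on $\R^{d-1}$, $K(v)=H_0(v_1)\Phi(v')$, and $\Pi(v)=\prod_i(1+|v_i|)^{-q}$ in any number of variables. Since $\widehat K=\Psi$, Poisson summation gives $c_\mu=c^0_\mu$, where
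\begin{equation}\label{eq:coef}
c^n_\mu(f):=\int_{\R^d}f(z+N^{-1}v)\,H_n(v_1)\,\Phi(v')\dd v .
\end{equation}

Suppose that $T$ coincides in a ball around $x_0$ with $\{\pm(x_k-E(x^{(k)}))<0\}$, where $E:\R^{d-1}\to\R$ is measurable. For fixed $R$ and $|z-x_0|\le R/s$, the complement of the ball corresponds to $|v|\gtrsim s$ in \eqref{eq:coef}. Integrating in $v_1$ we obtain
\begin{equation}\label{eq:graph}
c^n_\mu(\chi_T)=\pm G_\mu+o(1),\qquad
G_\mu:=\int_{\R^{d-1}}\Phi(u)\,H_{n+1}\Bigl(s^2\bigl(E(z^{(k)}+u/s)-z_k\bigr)+\ell\cdot u\Bigr)\dd u .
\end{equation}
Here and below $o(1)$ refers to $j\to\infty$ and is uniform in the indices under consideration. Unless stated otherwise, the constants $c,C>0$ depend only on $g$, $d$ and $n$.

The next lemma describes the frequencies without aliasing. For $0\le\delta\le\frac1{10}$ let
\[
B_\delta=[\tfrac23-\delta,\tfrac23+\delta]\times[-\tfrac13-\delta,\tfrac13+\delta]^{d-1}.
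\]

\begin{lemma}\label{lem:alias}
\textup{(a)} On $\pm B_\delta$ the functions $1-\Psi$ and $\Psi(\cdot+r)$, $r\in\Z^d\setminus\{0\}$, are $O(\delta)$. If $g\in\mathcal W^\infty$, they and each of their derivatives are $O(\delta^p)$ for every $p$.

\textup{(b)} Let $\nu$ be a unit vector with $|\nu_1|=|\nu|_\infty$. Put $\omega_0=\nu/\nu_1$ and $N_0x=(s^2\omega_0\cdot x,\,sx')$. Then
\[
\Omega_\delta=N_0^\tr\bigl\{(\lambda,\eta)\in\R\times\R^{d-1}:\ |\lambda-\tfrac23|\le\delta/2,\ |\eta|\le\delta s/2\bigr\}
\]
is covered by the sets $\pm N_{k,\ell}^\tr B_\delta$ with $|\nu_k|\ge1/(2\sqrt d)$ and $|\ell|_\infty\le s$.

\textup{(c)} If $h\in L_1(\R)$ is continuous and $\widehat h$ vanishes outside $\{\frac13<|\lambda|<\frac43\}$, then for all $t$
\[
\sum_{m\in\Z}|h(t+2\pi m)|\ge|\widehat h(\tfrac23)|/(2\pi).
\]
\end{lemma}

\begin{proof}
(a) For $\xi\in\pm B_0$ and $r\ne0$, one factor of $\Psi(\xi+r)$ is evaluated at a point where it vanishes with all its derivatives. Now use Taylor's formula and $\sum_r\Psi(\cdot+r)=1$.

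(b) Let $\zeta=s^2\lambda\omega_0+s(0,\eta)\in\Omega_\delta$ and choose $k$ with $|\zeta_k|=|\zeta|_\infty$. Since $|\omega_0|_\infty=1$, the number $|\zeta_k|/s^2$ is within $\delta$ of $\frac23$. Also $|\omega_{0,k}|\ge\frac12$, so $|\nu_k|\ge1/(2\sqrt d)$. Let $\ell$ be an integer vector nearest to $s\zeta^{(k)}/\zeta_k$. Then $|\ell|_\infty\le s$, and by \eqref{eq:NT} the point $\xi=N_{k,\ell}^{-\tr}\zeta$ satisfies $|\xi'|_\infty\le|\xi_1|/2\le\frac13+\delta$.

(c) We have $\widehat h(\frac23+r)=0$ for all integers $r\neq0$. Poisson summation therefore gives
\[
\sum_mh(t+2\pi m)\,\ee^{-2\ii(t+2\pi m)/3}=\widehat h(\tfrac23)/(2\pi).\qedhere
\]
\end{proof}

\section{Main results}\label{sec:main}

All sets and functions to be analyzed are $2\pi$-periodic. We say that $T$ has a $C^{1,1}$ boundary if $T=\{\rho<0\}$, where $\nabla\rho$ is Lipschitz and does not vanish on $\{\rho=0\}$. The outer unit normal is $\nu$. We call $\kappa$ a curvature bound if $|\nu(x)-\nu(y)|\le\kappa|x-y|$ for all sufficiently close $x,y\in\partial T$. A function
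\[
f=f_0+f_1\chi_T,\qquad f_0,f_1\in C^n(\R^d),
\]
has an \emph{edge of order} $n\ge0$ if all derivatives of $f_1$ of order less than $n$ vanish on $\partial T$. Its jump is $J=\partial_\nu^nf_1$ on $\partial T$. Let $\vartheta_\mu(x)\in[0,\frac\pi2]$ be the angle between the lines $\R\omega$ and $\R\nu(x)$, and let
\[
M_j(f;x_0,R)=\max\bigl\{|c_\mu(f)|:\ \mu=(j,k,\ell,z),\ |z-x_0|\le R\,2^{-j/2}\bigr\}.
\]

\begin{theorem}\label{thm:upper}
Let $T$ have a $C^{1,1}$ boundary and let $f$ have an edge of order $n$, with $f_0,f_1\in C^{n+2}$. Then, with a constant that may depend on $T,f_0,f_1$ but not on $\mu$,
\[
|c_\mu(f)|\le C\,2^{-jn}\Bigl(2^{-2j}+\sup_{x\in\partial T}\bigl(1+|N(x-z)|\bigr)^{2-q}\bigl(1+2^{j/2}\sin\vartheta_\mu(x)\bigr)^{-3}\Bigr).
\]
\end{theorem}

The term $2^{-2j}$ accounts for the smooth pieces. Compared with the upper estimates of \cite{SPS,SP}, the exponent $5/2$ becomes $3$. The localization is also finer, since $|N(x-z)|$ measures the distance in the direction $\omega$ in units of $2^{-j}$ rather than $2^{-j/2}$. The exponent $3$ is known for compactly supported shearlets from Kutyniok and Lim \cite{KLim}, whose idea of straightening the edge we use.

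\begin{theorem}\label{thm:lower}
There are $c,R_0>0$, depending only on $g,d,n$, with the following property. If $T$ has a $C^{1,1}$ boundary with curvature bound $\kappa$ and $f$ has an edge of order $n$, then uniformly in $x_0\in\partial T$
\[
2^{jn}M_j(f;x_0,R_0)\ge c\,|J(x_0)|\,(1+\kappa)^{-(d-1)/2}-o(1).
\]
The bound is achieved by a shearlet with $|x-z|\le C_\kappa2^{-j}$ and $\vartheta_\mu(x)\le C_\kappa2^{-j/2}$ for some $x\in\partial T$.
\end{theorem}

\begin{theorem}\label{thm:curv}
Let in addition $\partial T$ be $C^2$, with principal curvatures $\kappa_i$, and put $\mathcal K=\prod_{i=1}^{d-1}(1+|\kappa_i|)^{-1/2}$.

\textup{(a)} For every fixed $R\ge R_0$, uniformly in $x_0\in\partial T$,
\[
c\,|J(x_0)|\,\mathcal K(x_0)-o(1)\le2^{jn}M_j(f;x_0,R)\le C\,|J(x_0)|\,\mathcal K(x_0)+o(1).
\]

\textup{(b)} Let $d=2$ and let $g$ be nonincreasing on $[0,\infty)$. Suppose that $|\nu_k(x_0)|=|\nu(x_0)|_\infty$ and $sx_0^{(k)}\in2\pi\Z$, and let $\ell$ be an integer nearest to $s\nu^{(k)}(x_0)/\nu_k(x_0)$. Then the lower bound is achieved by a shearlet with these $k,\ell$ and with $z^{(k)}=x_0^{(k)}$, $|z-x_0|\le C2^{-j}$.
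\end{theorem}

At an arbitrarily small cost in the exponent, regularity is needed only at the point itself.

\begin{theorem}\label{thm:rough}
Let $g\in\mathcal W^\infty$, $0<\alpha\le1$, $\kappa\ge0$ and $\varepsilon>0$. Let $T$ be measurable and $\nu$ a unit vector. Suppose that for $x$ near $x_0$
\[
x\in T\ \text{ if }\ \nu\cdot(x-x_0)<-\kappa|x-x_0|^{1+\alpha},\qquad
x\notin T\ \text{ if }\ \nu\cdot(x-x_0)>\kappa|x-x_0|^{1+\alpha}.
\]
Put $\Lambda_j=(1+\kappa\,2^{j(1-\alpha)/2})^{1/(1+\alpha)}$. Then for all large $j$
\[
M_j\bigl(\chi_T;x_0,C\Lambda_j^\varepsilon\bigr)\ge c\,\Lambda_j^{-(d-1)-\varepsilon},
\]
where $c,C$ depend only on $g,d,\alpha,\varepsilon$.
\end{theorem}

For the last theorem let $d=2$. Suppose that near $x_0$ the set $T$ lies on one side of a simple curve made of two regular $C^1$ arcs that start at $x_0$. Let $t_1,t_2$ be their unit tangents at $x_0$, and let $\beta\in[0,2\pi]$ be the interior angle of $T$.

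\begin{theorem}\label{thm:corner}
Let $f=f_0+f_1\chi_T$ with Lipschitz functions $f_0,f_1$, and fix $R,\theta>0$. Uniformly for $|z-x_0|\le R2^{-j/2}$ and $|\omega\cdot t_1|,|\omega\cdot t_2|\ge\theta$, we have
\[
2^{j/2}c_\mu(f)=\Xi\,H_2(v_1)\,\phi(v_2)+o(1),\qquad
\Xi=\frac{f_1(x_0)\sin\beta}{(\omega\cdot t_1)(\omega\cdot t_2)},\quad v=N(x_0-z).
\]
For each such direction there is a center with $|v|\le C$ and $2^{j/2}|c_\mu(f)|\ge c\,|\Xi|-o(1)$.
\end{theorem}

In directions that are not normal to the boundary, the largest coefficients thus have exact order $2^{-j/2}$ at a corner with $f_1(x_0)\sin\beta\ne0$. At a $C^1$ point, where $\beta=\pi$, they are $o(2^{-j/2})$.

\section{Examples}\label{sec:ex}

In this section $f=\chi_T$, $n=0$ and $x_0=0$, and we describe $T$ only near the origin. In the first three examples $d=2$. The power of $1+\kappa$ in Theorem~\ref{thm:lower} needs no separate example: it is optimal by Theorem~\ref{thm:curv}, applied to balls.

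\begin{example}[The maximum over the centers is needed]
Let $T=\{x_1<0\}$, $k=1$, $\ell=0$ and $z_2=0$. By \eqref{eq:graph}, $c_\mu(f)=H_1(-s^2z_1)+o(1)$. This tends to $0$ for $z_1\sim s^{-3/2}$, although the shearlet is exactly aligned and $|z|=o(2^{-j/2})$. So the lower estimates \cite[Theorem 3.2]{SPS} and \cite[Theorem 3.2]{SP} cannot hold for every center within a multiple of $2^{-j/2}$ of the edge. They have to be read as statements about a suitable center, and the proof in \cite{SPS} does choose one.
\end{example}

\begin{example}[The exponent $3$ is optimal]
Let $q\ge4$ and $T=\{x_1<(x_2)_+^2\}$. By Lemma~\ref{lem:alias}(c) there is $D\in\pi+2\pi\Z$ with $H_3(D)\ne0$. Take $k=1$, $z=(-D/s^2,0)$ and a fixed $\ell\ge2$. By \eqref{eq:graph},
\[
\lim_{j\to\infty}c_\mu(f)=I(\ell):=\int\phi(u)H_1(D+\ell u+u_+^2)\dd u .
\]
Without the term $u_+^2$ the integral vanishes, because $\widetilde g(\lambda)g(\lambda\ell)=0$. Subtracting that integral and substituting $y=\ell u$, we get by dominated convergence
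\[
\lim_{\ell\to\infty}\ell^3I(\ell)=\phi(0)\int_0^\infty y^2H_0(D+y)\dd y=-2\phi(0)H_3(D)\ne0 .
\]
Near the origin $s\sin\vartheta_\mu\ge c\ell$. Hence Theorem~\ref{thm:upper} with an exponent $p>3$ would give $I(\ell)=O(\ell^{-p})$, which is false.
\end{example}

\begin{example}[Theorem~\ref{thm:lower} fails below $C^{1,1}$]
Let $T=\{x_1<x_2^2\log(1/|x_2|)\}$. Its boundary is $C^{1,\alpha}$ for all $\alpha<1$. We claim that $M_j(f;0,R)\to0$ for every $R$. For $k=2$ use Theorem~\ref{thm:corner} with $\beta=\pi$. For $k=1$ fix $L$. On $|u|\le L$ the argument of $H_1$ in \eqref{eq:graph} is a convex function with second derivative at least $\log s$ for large $j$. It therefore lies in $[-L,L]$ only on a set of measure $o(1)$. So $|G_\mu|\le CL^{-2}+o(1)$, and $L$ is arbitrary.
\end{example}

\begin{example}[The exponent $d-1$ in Theorem~\ref{thm:rough} is optimal]\label{ex:rough}
Let $g\in\mathcal W^\infty$ and $0<\alpha<1$. Let $F(x)=\Theta(x_1/|x'|^{1+\alpha})$, where $\Theta:\R\to[0,1]$ is smooth, equals $1$ on $(-\infty,-1]$ and vanishes on $[1,\infty)$. Partition $[-1,1]^d\setminus\{0\}$ into cubes $Q$ with $\operatorname{diam}Q\le\operatorname{dist}(Q,0)^{2d+4}$. Choose $T\cap Q$ between $\{F=1\}\cap Q$ and $\{F>0\}\cap Q$, with measure $\int_QF$. The hypothesis of Theorem~\ref{thm:rough} then holds with $\kappa=1$. We show that
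\[
M_j(f;0,s^{1/4})=O\bigl(\Lambda_j^{-(d-1)}\bigr).
\]

Let $|z|\le s^{-3/4}$ and $K_\mu=s^{d+1}K(N(\cdot-z))$. The integral of $|K_\mu|$ over $|x|>s^{-1/2}$ is $O(s^{-p})$ for every $p$. The cubes that meet $|x|\le s^{-1/2}$ have diameter at most $s^{-d-2}$, and $\|N\|\le Cs^2$. Hence $c_\mu(f)=\int FK_\mu+O(s^{-d})$.

If $k=1$, we integrate by parts $d$ times in $v_1$ where $s^2|x'|^{1+\alpha}\ge1$. With $u=sx'$ this gives
\[
\Bigl|\int FK_\mu\Bigr|\lesssim\int_{\R^{d-1}}\bigl(1+s^{1-\alpha}|u|^{1+\alpha}\bigr)^{-d}\dd u\lesssim\Lambda_j^{-(d-1)}.
\]
If $k\ne1$, then $|\partial_k^pF|\le C_p(1+|x|^{-p})$. Split $F$ smoothly at $|x|\sim s^{\gamma-2}$. The outer part contributes $O(s^{-\gamma p})$ after $p$ integrations by parts, and the inner part contributes $O(s^{d+1}s^{d(\gamma-2)})$. For small $\gamma>0$ and large $p$ both terms are $O(\Lambda_j^{-(d-1)})$.
\end{example}

\section{Auxiliary results}\label{sec:aux}

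Throughout this section $T$ has a $C^{1,1}$ boundary with curvature bound $\kappa$, and $H=H_{n+1}$. We call $k$ \emph{transversal} at $x_0\in\partial T$ if $|\nu_k(x_0)|\ge1/(2\sqrt d)$. In that case $\partial T$ is a graph $x_k=E(x^{(k)})$ in a ball around $x_0$ whose radius does not depend on $x_0$. There $\nabla E=-\nu^{(k)}/\nu_k$ is bounded by $C$ and has Lipschitz constant at most $C\kappa$. We extend $E$ measurably to $\R^{d-1}$ and define $G_\mu$ by \eqref{eq:graph}.

\begin{lemma}\label{lem:freeze}
If $f$ has an edge of order $n$, then
\begin{equation}\label{eq:parts}
(-2^j)^nc_\mu(f)=c_\mu^n\bigl(\partial_k^nf_0+\chi_T\,\partial_k^nf_1\bigr).
\end{equation}
For fixed $R$, uniformly in $x_0\in\partial T$ and $|z-x_0|\le R/s$,
\begin{equation}\label{eq:freeze}
(-2^j)^nc_\mu(f)=J(x_0)\,\nu_k(x_0)^n\,c^n_\mu(\chi_T)+o(1).
\end{equation}
\end{lemma}

\begin{proof}
If $h\in C^1$ vanishes on $\partial T$, then $\partial_k(h\chi_T)=\chi_T\partial_kh$ as distributions. Since $H_0=H_n^{(n)}$ and $N^{-1}e_1=2^{-j}e_k$, we get \eqref{eq:parts} by $n$ integrations by parts in $v_1$. By uniform continuity and $\|N^{-1}\|\le C/s$, replacing $\partial_k^nf_0$ and $\partial_k^nf_1$ by their values at $x_0$ causes an error $o(1)$. Constants are annihilated by $c^n_\mu$. Finally, for $n\ge1$ the tangential derivatives of $\nabla^{n-1}f_1$ vanish on $\partial T$. Thus the symmetric tensor $\nabla^nf_1$ equals $J\nu^{\otimes n}$ there.
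\end{proof}

For a function $W(\lambda,u)$ and $(\ell,m)\in\Z^{d-1}\times\Z$ put
\[
\mathcal BW(\ell,m)=\frac1{2\pi}\iint\widehat H(\lambda)\,W(\lambda,u)\,\ee^{\ii\lambda(\ell\cdot u-2\pi m)}\dd u\dd\lambda .
\]
For $W=w(u)\ee^{\ii\lambda e(u)}$ with $e$ real, this equals $\int w(u)H(e(u)+\ell\cdot u-2\pi m)\dd u$.

\begin{lemma}\label{lem:bessel}
We have
\[
\|\mathcal BW\|_{\ell_2}\le C\sum_{a\in\Z^{d-1}}\sup\bigl\{|W(\lambda,u)|:\ |\lambda|\le\tfrac43,\ u\in a+[0,1)^{d-1}\bigr\}.
\]
\end{lemma}

\begin{proof}
By the triangle inequality we may restrict $u$ to one unit cube and $\lambda$ to one of the intervals $\pm[\frac13,\frac43]$. On that interval the functions $\ee^{-2\pi\ii m\lambda}$ are orthonormal. For fixed $\lambda$ the functions $\ee^{\ii\lambda\ell\cdot u}$ are orthogonal on any cube of side $2\pi/|\lambda|\in[\frac{3\pi}2,6\pi]$. Apply Bessel's inequality first in $m$ and then in $\ell$.
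\end{proof}

We next show that some row of centers near $x_0$ carries an amount of energy that does not depend on $T$.

\begin{lemma}\label{lem:energy}
There are $L,\theta>0$, depending only on $g,d,n$, such that the following holds for $j\ge j_0(T)$. For every $x_0\in\partial T$ there are a transversal $k$ and a grid value $z^{(k)}$ with $|z^{(k)}-x_0^{(k)}|\le L/s$ and
\[
\sum_{|\ell|_\infty\le s}\ \sum_{z_k}|G_\mu|^2\ge\theta^2 .
\]
\end{lemma}

\begin{proof}
We may assume $|\nu_1(x_0)|=|\nu(x_0)|_\infty$. Let $L\ge1$. The constants $c,C$ below do not depend on $L$, and $j$ is large in terms of $L$ and $T$. Let $\sigma$ be the surface measure of $\partial T$ multiplied by $s^{d-1}(1-s|x-x_0|/L)_+$. For transversal $k$, in the coordinate $u=sx^{(k)}$, we have $\mathrm d\sigma=w_k(u)\dd u$. The density $w_k$ is bounded by $C$ and supported in $|u-sx_0^{(k)}|\le L$. It has Lipschitz constant at most $C/L$, and $\|w_k\|_2^2\ge cL^{d-1}$. For transversal $k$ define
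\[
b_\mu=\int(H\otimes\Phi)\bigl(N(x-z)\bigr)\dd\sigma(x)
=(2\pi)^{-d}\int\frac{\Psi(\xi)}{(\ii\xi_1)^{n+1}}\,\widehat\sigma(-N^\tr\xi)\,\ee^{-\ii\xi\cdot Nz}\dd\xi .
\]

\emph{Step 1: the energy of $b$.} Since $Nz$ runs through $2\pi\Z^d-\pi e_1$, the numbers $b_\mu$ with fixed $k,\ell$ are the Fourier coefficients of the $\Z^d$-periodization of
\[
(2\pi)^{-d}(\ii\xi_1)^{-n-1}\Psi(\xi)\,\widehat\sigma(-N^\tr\xi)\,\ee^{\ii\pi\xi_1}.
\]
Apply Parseval's identity and keep only the integral over $B_\delta$. The periodization has a bounded number of nonzero terms, and $|\widehat\sigma|$ is even. So Lemma~\ref{lem:alias}(a) and $|a+b|^2\ge\frac12|a|^2-|b|^2$ give, for small $\delta$,
\begin{equation}\label{eq:frame}
\sum_z|b_\mu|^2\ge c\int_{B_\delta}|\widehat\sigma(N^\tr\xi)|^2\dd\xi-C\delta^2\int_{\supp\Psi}|\widehat\sigma(N^\tr\xi)|^2\dd\xi .
\end{equation}
This comparison of a main term with aliasing terms follows the classical frame criteria \cite[Chapter 3]{Dau}.

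We sum \eqref{eq:frame} over all transversal $k$ and $|\ell|_\infty\le s$. By \eqref{eq:NT}, $\widehat\sigma(N^\tr\xi)$ is the Fourier transform of $w_k(u)\ee^{-\ii\xi_1s^2E(u/s)}$ at $\xi'+\xi_1\ell$. For $|\xi_1|\ge\frac13$ the cubes $[-\frac23,\frac23]^{d-1}+\xi_1\ell$ have bounded overlap. By Plancherel's theorem the negative terms add up to at most $C\delta^2L^{d-1}$.

By Lemma~\ref{lem:alias}(b) with $\nu=\nu(x_0)$, the positive terms add up to at least
\[
c\int_{|\lambda-2/3|\le\delta/2}\int_{|\eta|\le\delta s/2}\bigl|\widehat\sigma\bigl(N_0^\tr(\lambda,\eta)\bigr)\bigr|^2\dd\eta\dd\lambda .
\]
As a function of $\eta$, $\widehat\sigma(N_0^\tr(\lambda,\eta))$ is the Fourier transform of $w_1(u)\ee^{-\ii\lambda(s^2E(u/s)+s\omega_0'\cdot u)}$. Since $\nabla E(x_0')=-\omega_0'$, the gradient of the phase is $O(\kappa L)$ on $\supp w_1$. The gradient of this function is therefore bounded in $L_2$ independently of $j$, so the region $|\eta|>\delta s/2$ carries only $o(1)$ of its energy. Hence the positive terms add up to at least $c\,\delta L^{d-1}$. Fixing a small $\delta$, we find one transversal $k$ with
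\begin{equation}\label{eq:benergy}
\sum_{\ell,z}|b_\mu|^2\ge cL^{d-1}.
\end{equation}

\emph{Step 2: removing the cutoff.} Write $w=w_k$ and $y=sz^{(k)}\in2\pi\Z^{d-1}$. The difference $r_\mu=b_\mu-w(y)G_\mu$ is the integral in \eqref{eq:graph} with $\Phi(u)$ replaced by $(w(y+u)-w(y))\Phi(u)$. For $u\in a+[0,1)^{d-1}$ the factor $w(y+u)-w(y)$ is at most $C(1+|a|)/L$ in modulus. It vanishes on this cube for all but $CL^{d-1}$ values of $y$. Lemma~\ref{lem:bessel} and Minkowski's inequality give
\[
\Bigl(\sum_{\ell,z}|r_\mu|^2\Bigr)^{1/2}\le CL^{(d-1)/2}L^{-1}\sum_a(1+|a|)\Pi(a)\le CL^{(d-1)/2}L^{-1},
\]
because $q\ge3$. For a large fixed $L$, \eqref{eq:benergy} now yields $\sum_{\ell,z}w(y)^2|G_\mu|^2\ge cL^{d-1}$. Since $w(y)\ne0$ for at most $CL^{d-1}$ values of $y$, one of them has the required property.
\end{proof}

The following lemma turns energy into a single large coefficient.

\begin{lemma}\label{lem:sparse}
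For $\theta>0$ there are $L_1,c_1>0$, depending only on $\theta,g,d,n$, with the following property. Let $S\ge I$ be a symmetric matrix. Let $e:\R^{d-1}\to\R$ be measurable and $C^1$ on $|u|\le L_1$. Suppose that its tangent functions $a_y(u)=e(y)+\nabla e(y)\cdot(u-y)$ satisfy
\begin{equation}\label{eq:flat}
|e(u)-a_y(u)|\le|S(u-y)|^2\qquad\text{for }|u|,|y|\le L_1 .
\end{equation}
Let $G=\mathcal B[\Phi\,\ee^{\ii\lambda e}]$, and let $\mathcal I\subset\Z^{d-1}\times\Z$ satisfy $\|G\|_{\ell_2(\mathcal I)}\ge\theta$. Then there is $(\ell,m)\in\mathcal I$ with $|G(\ell,m)|\ge c_1/\det S$ and
\begin{equation}\label{eq:loc}
|\ell+\nabla e(0)|+|e(0)-2\pi m|\le C_1,
\end{equation}
where $C_1$ depends only on $\theta,g,d,n$ and an upper bound for $\|S\|$.
\end{lemma}

\begin{proof}
Fix a smooth $\varphi\ge0$ with integral $1$ and support in the unit ball. For $0<\tau\le1$ put $\varphi_S(u)=\det(S/\tau)\,\varphi(Su/\tau)$ and
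\[
W(\lambda,u)=\int_{|y|\le L_1-1}\Phi(y)\,\varphi_S(u-y)\,\ee^{\ii\lambda a_y(u)}\dd y .
\]
On the support of the integrand, $|u-y|\le\tau$ and $|e(u)-a_y(u)|\le\tau^2$. For $|\lambda|\le\frac43$, the difference $|W-\Phi\,\ee^{\ii\lambda e}|$ is thus at most $C\tau\Pi(u)$ if $|u|\le L_1-2$, and at most $C\Pi(u)$ otherwise. By Lemma~\ref{lem:bessel} we can fix $\tau$ and $L_1$, independently of $S$ and $e$, such that $\|G-\mathcal BW\|_{\ell_2}\le\theta/4$.

Put $p_y=\ell+\nabla e(y)$ and $D_y=e(y)+\ell\cdot y-2\pi m$. Integration in $u$ gives
\[
\mathcal BW(\ell,m)=\frac1{2\pi}\int_{|y|\le L_1-1}\Phi(y)\int\widehat H(\lambda)\,\widehat\varphi(-\lambda\tau S^{-1}p_y)\,\ee^{\ii\lambda D_y}\dd\lambda\dd y .
\]
After two integrations by parts the inner integral is at most
\begin{equation}\label{eq:packet}
C(1+|D_y|)^{-2}\bigl(1+\tau|S^{-1}p_y|\bigr)^{-d}.
\end{equation}
We sum over $m$ and then over $\ell$. Since $\|\tau S^{-1}\|\le1$, the sum over $\ell$ is comparable to the corresponding integral. Hence $\|\mathcal BW\|_{\ell_1}\le C\tau^{1-d}\det S$.

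By \eqref{eq:flat}, the quantities $|\nabla e(y)-\nabla e(0)|$ and $|e(y)-a_0(y)|$ are bounded in terms of $\|S\|$ and $L_1$. So the left side of \eqref{eq:loc} is at most a constant of that kind times $1+|p_y|+|D_y|$. By \eqref{eq:packet} we can choose $C_1$ such that the indices violating \eqref{eq:loc} contribute at most $\theta/4$ to $\|\mathcal BW\|_{\ell_1}$. Let $G^*$ be $\mathcal BW$ with these entries set to zero. Then $\|G-G^*\|_{\ell_2}\le\theta/2$, and therefore
\[
\|G\|_{\ell_2(\mathcal I)}^2\le\|G^*\|_{\ell_1}\max_{\mathcal I\cap\supp G^*}|G|+\frac\theta2\,\|G\|_{\ell_2(\mathcal I)} .
\]
It follows that the maximum is at least $\theta^2/(2C\tau^{1-d}\det S)$.
\end{proof}

The last lemma concerns paraboloids. For a symmetric matrix $A$ let $|A|=(A^2)^{1/2}$, and for $p\in\R^{d-1}$ put
\[
\Gamma(\lambda)=\int\Phi(u)\,\ee^{\ii\lambda(p\cdot u+u\cdot Au)}\dd u,\qquad\tfrac13\le|\lambda|\le\tfrac43 .
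\]
The use of monotonicity and Fresnel integrals in part (b) is adapted from \cite[Section 5]{SPS}.

\begin{lemma}\label{lem:fresnel}
\textup{(a)} $|\Gamma(\lambda)|\le C\det(I+|A|)^{-1/2}$.

\textup{(b)} If $d=2$ and $|p|\le\frac12$, then $|\Gamma'(\lambda)|\le C(1+|A|)^{-1/2}$. If moreover $g$ is nonincreasing on $[0,\infty)$, then $\operatorname{Re}\Gamma(\frac23)\ge c(1+|A|)^{-1/2}$.
\end{lemma}

\begin{proof}
For $h,\widehat h\in L_1(\R)$ and real $a\ne0$, $b$, we have
\begin{equation}\label{eq:fresnel}
\int h(u)\,\ee^{\ii(bu+au^2)}\dd u=\frac{\ee^{\ii\pi\operatorname{sgn}(a)/4}}{\sqrt{4\pi|a|}}\int\widehat h(y-b)\,\ee^{-\ii y^2/(4a)}\dd y .
\end{equation}

(a) Diagonalize $A$ by a rotation, and apply \eqref{eq:fresnel} in those variables whose eigenvalues exceed $1$ in modulus. The partial Fourier transform of $\Phi$ in these variables is supported in a fixed ball. It is bounded by the $L_1$ norm of $\Phi$ in the same variables. Integration over the remaining variables gives the claim.

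(b) If $|A|\le1$, differentiate under the integral. This is allowed because $u^3\phi\in L_2$, and so $u^2\phi\in L_1$. If $|A|>1$, differentiate the right side of \eqref{eq:fresnel} with $a=\lambda A$ and $b=\lambda p$.

Now let $\lambda=\frac23$, so that $|b|\le\frac13$. If $A=0$, then $\Gamma(\frac23)=g(b)=1$. Otherwise put $w(y)=g(y+b)+g(y-b)$. This function is nonincreasing on $[0,\infty)$, with $w(\frac13)\ge1$ and $w(1)=0$. Integration by parts in \eqref{eq:fresnel} gives
\[
\operatorname{Re}\Gamma(\tfrac23)=\frac1{\sqrt\pi}\int_0^1\bigl(-w'(y)\bigr)\,F\Bigl(\frac y{2\sqrt{|a|}}\Bigr)\dd y,\qquad
F(x)=\int_0^x\frac{\cos t^2+\sin t^2}{\sqrt2}\dd t .
\]
Both Fresnel integrals are positive on $(0,\infty)$ and have positive limits, and $F'(0)>0$. Hence $F(x)\ge c\min(1,x)$. Restricting the integral to $y\ge\frac13$ finishes the proof.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

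\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By \eqref{eq:parts} it suffices to show, for periodic $h_0,h_1\in C^2$, that
\begin{equation}\label{eq:upper}
|c^n_\mu(h_0+h_1\chi_T)|\le C\Bigl(s^{-4}+\sup_{x\in\partial T}(1+|N(x-z)|)^{2-q}(1+s\sin\vartheta_\mu(x))^{-3}\Bigr).
\end{equation}
In this proof constants may depend on $T,h_0,h_1$. We may assume $k=1$. Put
\[
F_i(v)=h_i(z+N^{-1}v),\qquad\varrho(v)=s^2\rho(z+N^{-1}v).
\]
Then $\|F_i\|_{C^2}\le C$, $|\partial_1F_i|\le Cs^{-2}$ and $|\partial_1^2F_i|\le Cs^{-4}$. The gradient $\nabla\varrho=(\partial_1\rho,\ s\nabla'\rho-\ell\,\partial_1\rho)$ has Lipschitz constant at most $C$.

Take a smooth $\varphi$ supported in $[-1,1]^d$ with $\sum_{a\in\Z^d}\varphi(\cdot-a)=1$, and let
\[
K_a=\partial_1^3\bigl[\varphi(\cdot-a)\,(H_{n+3}\otimes\Phi)\bigr].
\]
These functions sum to $H_n\otimes\Phi$. Each is supported in $Q_a=a+[-1,1]^d$, satisfies $\|K_a\|_{C^2}\le C\Pi(a)$, and has vanishing moments of orders $0,1,2$ in $v_1$. In particular
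\begin{equation}\label{eq:line}
\Bigl|\int_\R F_iK_a\dd v_1\Bigr|\le Cs^{-4}\Pi(a)\qquad\text{for every }v'.
\end{equation}
This disposes of $F_0$ and of all cubes on which $\varrho$ has no zero.

Now let $Q_a$ contain a zero $v^*=N(x^*-z)$ of $\varrho$. The number $P=|\nabla'\varrho(v^*)|$ is comparable to $s\sin\vartheta_\mu(x^*)$, so $P\le Cs$. We claim that
\begin{equation}\label{eq:cube}
\Bigl|\int_{\varrho<0}F_1K_a\dd v\Bigr|\le C\Pi(a)(1+P)^{-3}.
\end{equation}
Since $\Pi(a)\le C(1+|v^*|)^{2-q}\prod_i(1+|a_i|)^{-2}$, summation over $a$ then gives \eqref{eq:upper}.

The claim is trivial for bounded $P$. For large $P$ we may assume that $|\partial_2\varrho|\ge cP$ on $Q_a$. We take $\partial_2\varrho>0$, the other sign being symmetric. Fix $v_3,\dots,v_d$. If $\varrho$ has no zero on the resulting slice of $Q_a$, use \eqref{eq:line}. Otherwise let $(t,r)$ be the coordinates $(v_1,v_2)$ measured from such a zero. Taylor's formula for $\rho$ gives on the slice
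\[
\varrho=P'(r-\gamma t)+O(s^{-2}+r^2),\qquad P'\ge cP,\quad|\gamma|\le C/P .
\]
At a point that belongs to exactly one of the sets $\{\varrho<0\}$ and $\{r<\gamma t\}$, we have $P|r-\gamma t|\le C(s^{-2}+r^2)$. As $|r|,|t|\le2$, this gives first $|r|\le C/P$ and then $|r-\gamma t|\le CP^{-3}$. So we may replace $\{\varrho<0\}$ by $\{r<\gamma t\}$. The half plane $\{r<0\}$ is covered by \eqref{eq:line}, and what remains is
\[
\int_{-2}^2\int_0^{\gamma t}F_1(t,r)K_a(t,r)\dd r\dd t .
\]
Replacing $F_1(t,r)$ by $F_1(0,r)$ costs $C\Pi(a)s^{-2}P^{-1}$. Replacing $F_1(0,r)K_a(t,r)$ by its Taylor polynomial of degree one in $r$ costs $C\Pi(a)P^{-3}$. The resulting integral is a combination of moments of order at most two of $K_a(\cdot,0)$ and $\partial_rK_a(\cdot,0)$, so it vanishes. This proves \eqref{eq:cube}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $L,\theta,k$ and $z^{(k)}$ from Lemma~\ref{lem:energy}. Put
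\[
e(u)=s^2E(z^{(k)}+u/s)+\pi,\qquad s^2z_k=2\pi m-\pi .
\]
Then $G_\mu=G(\ell,m)$ in the notation of Lemma~\ref{lem:sparse}. For large $j$, condition \eqref{eq:flat} holds with $S=(1+C\kappa)^{1/2}I$. That lemma, with $\mathcal I=\{|\ell|_\infty\le s\}\times\Z$, gives an index with $|G_\mu|\ge c(1+\kappa)^{-(d-1)/2}$.

Let $x$ be the point of the graph with $x^{(k)}=z^{(k)}$. Then \eqref{eq:loc} reads
\[
s\,|\omega-\nu(x)/\nu_k(x)|+s^2|x-z|\le C_1,
\]
which is the asserted localization. It also gives $|z-x_0|\le CL/s+C_1/s^2\le R_0/s$ for large $j$, with $R_0=CL+1$. The theorem now follows from \eqref{eq:graph}, \eqref{eq:freeze} and $|\nu_k(x_0)|\ge1/(2\sqrt d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curv}]
For transversal $k$ let $2A$ be the Hessian of $E$ at $x_0^{(k)}$. Up to sign, the principal curvatures at $x_0$ are the eigenvalues of $2\nu_kYAY$, where $Y=(I+\nabla E\,\nabla E^\tr)^{-1/2}$. Since $Y$ and $Y^{-1}$ are bounded, the ordered singular values of this matrix and of $A$ are comparable. Thus $\det(I+|A|)^{-1/2}$ is comparable to $\mathcal K(x_0)$.

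(a) In the preceding proof the Hessian of $e$ is $2A+o(1)$ on $|u|\le L_1$. So \eqref{eq:flat} holds with $S=(I+|A|)^{1/2}$, and the lower bound follows.

For the upper bound we use \eqref{eq:freeze}. Suppose that $k$ is not transversal. Since $\omega_k/|\omega|\ge1/\sqrt d$, we then have $\sin\vartheta_\mu\ge c$ near $x_0$, and \eqref{eq:upper} gives $c^n_\mu(\chi_T)=o(1)$. If $k$ is transversal, Taylor's formula gives
\begin{equation}\label{eq:profile}
G_\mu=h(D)+o(1),\qquad h(D)=\int\Phi(u)\,H(D+p\cdot u+u\cdot Au)\dd u,
\end{equation}
with $D=s^2(E(z^{(k)})-z_k)$ and $p=\ell+s\nabla E(z^{(k)})$. The error is uniform in $D$ and $p$, because $H$ and $H'$ are bounded and $\Phi\in L_1$. Since $\widehat h=\widehat H\,\Gamma$, Lemma~\ref{lem:fresnel}(a) gives $|h|\le C\mathcal K(x_0)$.

(b) Now $|p|\le\frac12$ in \eqref{eq:profile}, and $D=s^2(x_{0,k}-z_k)$ runs through a coset of $2\pi\Z$. Lemmata~\ref{lem:alias}(c) and~\ref{lem:fresnel}(b) give $\sum_D|h(D)|\ge c\,\mathcal K(x_0)$. Bessel's inequality on the intervals $\pm[\frac13,\frac43]$ gives
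\[
\sum_D|Dh(D)|^2\le C\|(\widehat H\,\Gamma)'\|_2^2\le C\mathcal K(x_0)^2 .
\]
By the Cauchy--Schwarz inequality, $\sum_{|D|>X}|h(D)|\le CX^{-1/2}\mathcal K(x_0)$ for $X\ge1$. Fixing a large $X$, we find $|D|\le X$ with $|h(D)|\ge c\,\mathcal K(x_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rough}]
We construct a test function that detects the edge and expand it in shearlets. Constants may depend on $\alpha$ and $\varepsilon$. Assume $|\nu_1|=|\nu|_\infty$, and let $\omega_0,N_0$ be as in Lemma~\ref{lem:alias}(b). Put
\[
\theta=\min\{\alpha/2,\ \varepsilon/(d+1)\},\qquad P=C_0\Lambda_j,\qquad\delta=P^{-\theta}.
\]
Here $C_0$ is a large constant, on which the constants $C$ below do not depend. We have $2\delta\le\frac1{10}$, and for large $j$ also $P\le\delta s/2$ and $\delta\ge s^{-1/2}$.

\emph{Step 1: the test function.} Take Schwartz functions $V$ on $\R$ and $\varphi$ on $\R^{d-1}$ with $V(0)=\int\varphi=1$, $\supp\widehat V\subset[-\frac12,\frac12]$ and $\supp\widehat\varphi\subset\{|\eta|\le1\}$. Let $W(t)=\ee^{2\ii t/3}V(\delta t)$ and
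\[
h(x)=s^{d+1}\,W'(t)\,P^{d-1}\varphi(Pu),\qquad(t,u)=N_0(x-x_0).
\]
The integral of $h$ over the half space $\{\nu\cdot(x-x_0)<0\}$ is $\pm1$. In a small ball around $x_0$, the set $T$ differs from this half space only where $|t|\le C\kappa s^{1-\alpha}|u|^{1+\alpha}$. The integral of $|h|$ over that region is at most $C\kappa s^{1-\alpha}P^{-1-\alpha}\le C/C_0$. Its integral outside the ball is $o(1)$. Hence $|\int\chi_Th|\ge\frac12$ for large $j$. Moreover, for $\zeta=N_0^\tr(\lambda,\eta)$,
\begin{equation}\label{eq:hhat}
\ee^{\ii x_0\cdot\zeta}\,\widehat h(\zeta)=\ii\lambda\,\delta^{-1}\widehat V\bigl((\lambda-\tfrac23)/\delta\bigr)\,\widehat\varphi(\eta/P),
\end{equation}
so $\supp\widehat h\subset\Omega_\delta$.

\emph{Step 2: splitting by direction.} Let $b$ be smooth, equal to $1$ on $B_\delta\cup(-B_\delta)$ and supported in $B_{2\delta}\cup(-B_{2\delta})$, with $|\partial^\gamma b|\le C_\gamma\delta^{-|\gamma|}$. Let $N_1,\dots,N_m$ be those matrices $N_{k,\ell}$ for which the support of $b(N_{k,\ell}^{-\tr}\cdot)$ meets $\supp\widehat h$, and put $b_i=b(N_i^{-\tr}\cdot)$. By Lemma~\ref{lem:alias}(b),
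\[
h=\sum_{i=1}^mh_i,\qquad\widehat h_i=\widehat h\,b_i\prod_{1\le i'<i}(1-b_{i'}).
\]
For $\zeta\in\supp b_i$, \eqref{eq:NT} gives $|\zeta_k|\ge s^2/2$ and $\ell=s\zeta^{(k)}/\zeta_k+O(1)$. So these supports have bounded overlap. Since $\zeta=s^2\lambda\omega_0+O(sP)$ on $\supp\widehat h$, we also get $m\le CP^{d-1}$.

Consider the linear map $\xi\mapsto(\lambda,\eta)=N_{i'}^{-\tr}N_i^\tr\xi$, where $0\le i'\le m$. By \eqref{eq:NT} its entries are $O(1)$, except possibly $\partial\eta/\partial\xi_1$. Evaluate it at a point $\xi\in\supp b$ that corresponds to a common point of the supports. There $|\xi_1|\ge\frac12$ and $|\xi'|\le C$. This shows that $\partial\eta/\partial\xi_1$ is $O(P)$ for $i'=0$, and $O(1)$ if $\supp b_{i'}$ meets $\supp b_i$. Together with \eqref{eq:hhat} it follows that
\[
h_i(x)=s^{d+1}a_i\bigl(N_i(x-x_0)\bigr),\qquad\supp\widehat a_i\subset\supp b,\qquad|\partial^\gamma\widehat a_i|\le C_\gamma\delta^{-1-|\gamma|}.
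\]
In particular $|a_i(v)|\le C_p\,\delta^{-1}(1+\delta|v|)^{-p}$ for every $p$.

\emph{Step 3: sampling.} The points $v_z=N_i(z-x_0)$ form a coset $v^0+2\pi\Z^d$. By Poisson summation, the function $a_i-(2\pi)^d\sum_za_i(v_z)K(\cdot-v_z)$ has the Fourier transform
\[
(1-\Psi)\,\widehat a_i-\sum_{r\in\Z^d\setminus\{0\}}\ee^{\ii r\cdot v^0}\,\Psi\,\widehat a_i(\cdot+r).
\]
This is supported in a fixed compact set, and by Lemma~\ref{lem:alias}(a) each of its derivatives is $O(\delta^p)$ for every $p$. So the function has $L_1$ norm $O(\delta^p)$, and
\[
\int\chi_Th_i\dd x=(2\pi)^d\sum_za_i(v_z)\,c_\mu(\chi_T)+O(\delta^p).
\]
We have $\sum_z|a_i(v_z)|\le C\delta^{-d-1}$ and $|c_\mu(\chi_T)|\le C$. The terms with $|v_z|>\delta^{-2}$ contribute $O(\delta^p)$, and the others have $|z-x_0|\le C\delta^{-2}/s$. Summing over $i$ with $p=d/\theta$, we obtain
\[
\tfrac12\le CP^{d-1+\theta(d+1)}\,M_j(\chi_T;x_0,CP^{2\theta})+C/P .
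\]
For large $C_0$ the last term is at most $\frac14$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:corner}]
Interchanging the coordinates does not change $\Xi$, so let $k=1$. Number the arcs so that $T$ lies to the left of the first. Then $\det(t_1,t_2)=\sin\beta$.

One integration by parts in \eqref{eq:coef} gives $c_\mu(f_0)=O(s^{-2})$. Multiplying $f_1$ by a smooth cutoff that equals $1$ near $x_0$ causes an error $O(s^{1-q})=O(s^{-2})$. So we may assume that, on the support of $f_1$, the unit tangent $t(x)$ of both arcs satisfies $|\omega\cdot t(x)|\ge\theta/2$. Green's formula gives
\[
c_\mu(f)=s\int_{\partial T}f_1(x)\,H_1\bigl(v_1+s^2\omega\cdot(x-x_0)\bigr)\,\phi\bigl(v_2+s(x-x_0)_2\bigr)\dd x_2+O(s^{-2}).
\]
Here the first arc is traversed away from $x_0$ and the second towards it.

On the $i$-th arc use the parameter $y=s^2\omega\cdot(x-x_0)$. Traversed away from $x_0$, this arc contributes
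\[
s^{-1}\int_0^{\pm\infty}H_1(v_1+y)\,U(y)\dd y,\qquad
U(y)=f_1(x)\,\phi\bigl(v_2+s(x-x_0)_2\bigr)\frac{e_2\cdot t(x)}{\omega\cdot t(x)},
\]
where $\pm$ is the sign of $\omega\cdot t_i$ and $U$ is extended by zero beyond the cutoff. The function $U$ is bounded, and it changes by $o(1)$ when $y$ changes by at most $s^{1/2}$. Let $y_*$ be the point of the half line nearest to $-v_1$. Then $|v_1+y|\ge|y-y_*|$ on the half line, so the integral equals $-U(y_*)H_2(v_1)+o(1)$. We may replace $U(y_*)$ by $U(0)$, because either $|y_*|\le s^{1/2}$ or $H_2(v_1)=o(1)$. Hence
\[
s\,c_\mu(f)=f_1(x_0)\,H_2(v_1)\,\phi(v_2)\Bigl(\frac{e_2\cdot t_2}{\omega\cdot t_2}-\frac{e_2\cdot t_1}{\omega\cdot t_1}\Bigr)+o(1).
\]
Since $\omega_1=1$, the bracket equals $\det(t_1,t_2)/((\omega\cdot t_1)(\omega\cdot t_2))$. This proves the formula.

Finally, $v$ runs through a coset of $2\pi\Z^2$. Lemma~\ref{lem:alias}(c) and the identity $\sum_m\phi(t+2\pi m)=1/(2\pi)$ give $\sum_v|H_2(v_1)\phi(v_2)|\ge c$. The terms are $O(\Pi(v))$, so one of them with $|v|\le C$ is bounded below by a positive constant.
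\end{proof}

\section{Generalizations and possible extensions}\label{sec:ext}

The shift by $\pi e_1$ in the grid plays no role in the proofs, so the results also hold for the unshifted grid of \cite{SP}. A smooth cutoff around $x_0$ changes the coefficients near $x_0$ by $O(s^{1-q})$. For $q>2n+1$, the hypotheses on $f$ in Theorems~\ref{thm:lower} and~\ref{thm:curv} are therefore needed only near $x_0$, and the order of the edge may vary along $\partial T$.

Three questions are not settled here. We do not know whether the loss $\varepsilon$ in Theorem~\ref{thm:rough} can be removed for general measurable sets. The set in Example~\ref{ex:rough} satisfies the $C^{1,\alpha}$ condition only at one point, so a better exponent is not excluded for boundaries that are $C^{1,\alpha}$ everywhere. Finally, Theorem~\ref{thm:corner} is planar, and its analog for creases and vertices of surfaces remains to be worked out.

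\begin{thebibliography}{99}
\bibitem{BP} R. Bergmann, J. Prestin, Multivariate periodic wavelets of de la Vall\'ee Poussin type, J. Fourier Anal. Appl. 21 (2015).
\bibitem{CD} E. J. Cand\`es, D. L. Donoho, New tight frames of curvelets and optimal representations of objects with piecewise $C^2$ singularities, Comm. Pure Appl. Math. 57 (2004).
\bibitem{Dau} I. Daubechies, Ten Lectures on Wavelets, SIAM, 1992.
\bibitem{GL09} K. Guo, D. Labate, Characterization and analysis of edges using the continuous shearlet transform, SIAM J. Imaging Sci. 2 (2009).
\bibitem{GL18} K. Guo, D. Labate, Detection of singularities by discrete multiscale directional representations, J. Geom. Anal. 28 (2018).
\bibitem{KLab} G. Kutyniok, D. Labate, Resolution of the wavefront set using continuous shearlets, Trans. Amer. Math. Soc. 361 (2009).
\bibitem{KLim} G. Kutyniok, W.-Q Lim, Compactly supported shearlets are optimally sparse, J. Approx. Theory 163 (2011); arXiv:1002.2661.
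\bibitem{KP} G. Kutyniok, P. Petersen, Classification of edges using compactly supported shearlets, Appl. Comput. Harmon. Anal. 42 (2017); arXiv:1411.5657.
\bibitem{MP} H. N. Mhaskar, J. Prestin, On the detection of singularities of a periodic function, Adv. Comput. Math. 12 (2000).
\bibitem{SP} K. Schober, J. Prestin, Analysis of directional higher order jump discontinuities with trigonometric shearlets, arXiv:2108.13088 (2021).
\bibitem{SPS} K. Schober, J. Prestin, S. A. Stasyuk, Edge detection with trigonometric polynomial shearlets, Adv. Comput. Math. 47 (2021), article 17; arXiv:1912.08634, whose numbering is used here.
\bibitem{Sch1} F. Schoppert, Edge detection with polynomial frames on the sphere, arXiv:2502.09979 (2025).
\bibitem{Sch2} F. Schoppert, Polynomial curvelets on higher-dimensional spheres, arXiv:2603.12825 (2026).
\end{thebibliography}

\end{document}
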